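\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title{Nilpotent group-counterexamples to Zil'ber's Conjecture in every class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CSS}{CSS}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\MR}{MR}
\DeclareMathOperator{\im}{im}
\def\Indep#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
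\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Indep{}}}

\begin{document}

\begin{abstract}
For every prime $p$ and every $c\ge 2$ we construct a connected uncountably categorical $p$-group of nilpotency class $c$ that is CM-trivial and not one-based. No infinite field is interpretable in it. For $p>c$ the group has exponent $p$ and Morley rank $c^2$. Baudisch obtained counterexamples of this kind in classes $2$ and $3$. The groups come from almost strongly minimal graded Lie algebras, built from a predimension that is defined on modules.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Zil'ber conjectured that an uncountably categorical theory is one-based or interprets an infinite field. Hrushovski \cite{Hr} refuted this with a strongly minimal set that is CM-trivial and interprets no infinite group. Pillay \cite{Pi} proved that a CM-trivial theory interprets no infinite field, and that a connected CM-trivial group of finite Morley rank is nilpotent.

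Baudisch showed that such groups need not be abelian. He constructed uncountably categorical examples of class $2$ and exponent $p>2$ in \cite{Bau96,Bau09}, and of class $3$ and exponent $p>3$ in \cite{Bau19}. The step to class $3$ uses a theorem of Amantini \cite{Ama} and calculations with bases that are specific to this class. Free amalgams of graded or filtered Lie algebras exist in every class \cite{Bau16,DMRS}, but we know of no earlier connected counterexample of class greater than $3$. (Without connectedness one could raise the class by a finite direct factor.) We remove the restrictions on the class and on the prime.

\begin{main}
Let $p$ be a prime and $c\ge2$. There is a connected uncountably categorical $p$-group $G$ of finite exponent and of nilpotency class exactly $c$ that is CM-trivial and not one-based. It interprets no infinite field.

If $p>c$, then $G$ can be chosen of exponent $p$ and Morley rank $c^2$, and containing the free group of countable rank of the variety of groups of class $\le c$ and exponent $p$.
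\end{main}

It follows that no group law can be added to the conclusion of Pillay's theorem. One feature of Baudisch's groups is not recovered. Their Morley rank equals their class, which is the least possible value. We do not decide whether this value can be attained for $c\ge4$.

As in \cite{Bau19}, most of the work concerns graded Lie algebras. No result of that paper is used.

In section 2 we define the predimension $\delta$. Baudisch counts generators minus relations; for the homological view of this count see \cite{Ama}. We give degree $n$ the weight $2n-1$, and we define $\delta$ for all modules as an Euler characteristic. Positivity of a module is a semistability condition in the style of King \cite{Ki}. The weights are chosen so that raising the degrees of a positive module makes it strictly positive.

In section 3 we prove the two algebraic results on which the rest depends. Theorem \ref{vanish} takes over the role of Amantini's theorem. Theorem \ref{critical} leads back from modules to subalgebras by the classical coideal argument (compare \cite{Ne}). In section 4 they give submodularity and amalgamation in every class. This use of the relative augmentation module was suggested by Jaikin-Zapirain's proof that compressed subgroups of free groups are inert \cite{JZ}.

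Sections 5--7 contain the collapse. Its outline, with a function $\mu$ and a bounded number of non-generic steps, is that of \cite{Hr,BMPZ,Bau09}. In place of codes and difference sequences we count the non-degenerate retractions of a prealgebraic minimal extension.

In section 8 we obtain an almost strongly minimal Lie algebra, and in section 9 we prove that it is CM-trivial. The groups are constructed in section 10.

\section{Definition of $\delta$}

\noindent Fix a finite field $k$ of characteristic $p$ and an integer $c\ge1$. An \emph{algebra} is a restricted Lie algebra $M=M_1\oplus\dots\oplus M_c$ over $k$ with $[M_i,M_j]\subseteq M_{i+j}$ and $M_i^{[p]}\subseteq M_{pi}$, where $M_n=0$ for $n>c$. For $p>c$ this is just a graded Lie algebra. The language consists of the vector space operations, the bracket, the $p$-map and the projections onto the $M_n$. Thus subalgebras and homomorphisms are graded. We write $\gen X$ for the subalgebra generated by $X$. For finite $X$ its dimension is bounded in terms of $|X|$.

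Let $U=U(M)$ be the restricted enveloping algebra and $I=I(M)$ its augmentation ideal. For a subalgebra $A$ let $UA$ be the left ideal generated by $A$. We use the Poincar\'e--Birkhoff--Witt theorem (PBW, \cite[V.7]{Ja}): the ordered monomials with exponents $<p$ in a basis of $M$ form a basis of $U$. It implies that $U$ is free over $U(A)$, that
\begin{equation}\label{pbw}
M\cap UA=A,\qquad U(E)\cap UA=U(E)(E\cap A)
\end{equation}
for all subalgebras $A,E$, and that the primitive elements of the coalgebra $U/UA$ are the images of the elements of $M$.

A \emph{module} is a graded left $U$-module in positive degrees. Auxiliary modules such as $U/UA$ may begin in degree $0$. Components of degree $>c$ are always discarded. $Q[j]$ is $Q$ with all degrees raised by $j$. Unadorned tensor products are over $k$ and carry the diagonal action. The functor $\Ind_A^M=U\otimes_{U(A)}-$ is exact. For an $M$-module $Q$ there is the usual isomorphism
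\begin{equation}\label{tensor}
\Ind_A^MQ\cong (U/UA)\otimes Q,\qquad u\otimes q\mapsto u(1\otimes q).
\end{equation}
For $B\subseteq A$ put $\Omega(A/B)=I(A)/U(A)B$. If $A\subseteq M$, then $\Ind_A^M\Omega(A/B)=UA/UB$ is a submodule of $\Omega(M/B)$ with quotient $\Omega(M/A)$.

Until section 8, algebras and modules are finite unless we say otherwise.

\begin{definition}
Let $H$ denote the Hilbert series and let $w_n=2n-1$. For a module $Q$ put
\begin{gather*}
\chi(Q)=\sum_{n\le c}\chi_n(Q)t^n\equiv H_Q(t)/H_U(t)\pmod{t^{c+1}},\\
\delta_m(Q)=\sum_{n\le m}w_n\chi_n(Q),\qquad \delta=\delta_c,\qquad \sigma=\delta_1+\dots+\delta_c .
\end{gather*}
$Q$ is \emph{positive} if $\delta_m(R)\ge0$ for all submodules $R$ and all $m\le c$. It is \emph{strict} if moreover $\sigma(R)\le\lambda\delta(R)$ for all submodules $R$, where $\lambda=2c^4$.
\end{definition}

The functions $\chi,\delta_m,\sigma$ are additive on short exact sequences and are not changed by induction. So if $\Ind Q$ is positive or strict, then so is $Q$. We write $\chi(A/B)=\chi(\Omega(A/B))$ and $\chi(A)=\chi(A/0)$, and likewise for $\delta$ and $\sigma$. Then $\chi(A)\equiv 1-1/H_{U(A)}$ and $\chi(A/B)=\chi(A)-\chi(B)$. In particular, a surjection between algebras with the same $\chi$ is an isomorphism.

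Put $h_{i,n}(Q)=\dim\Tor_i^U(k,Q)_n$. This is the number of generators of degree $n$ in the $i$-th term of a minimal free resolution of $Q$, so $\chi_n=\sum_i(-1)^ih_{i,n}$. We shall often sum by parts:
\begin{equation}\label{abel}
\sum_{n\le m}a_nw_n\chi_n(Q)=\sum_{n\le m}(a_n-a_{n+1})\delta_n(Q),\quad\text{where } a_{m+1}=0 .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Positivity and strictness pass to submodules and to extensions. A non-zero positive module has $\sigma\ge1$. A non-zero strict module has $\delta>0$.
\item If $\delta_m(R)\ge0$ for all $R\subseteq Q$ and all $m<c$, then $Q[j]$ is strict for $j\ge1$.
\item If $Q$ is positive and $V$ lies in degrees $\ge0$, then $V\otimes Q$ is positive. It is strict if $V_0=0$.
\item The restriction of a positive module to a subalgebra is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use additivity. If $m$ is the lowest degree of $Q$, then $\delta_m(Q)=w_m\dim Q_m>0$.

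(2) We have $\delta_m(R[j])=\sum_{n\le m-j}a_nw_n\chi_n(R)$ with $a_n=1+2j/(2n-1)$. By \eqref{abel} this is a combination of $\delta_1(R),\dots,\delta_{m-j}(R)$ with coefficients between $c^{-2}$ and $2c$. Hence it is non-negative, and
\[\sigma(R[j])\le 2c^2\sum_{n\le c-j}\delta_n(R)\le 2c^4\delta(R[j]).\]

(3) The submodules $V_{\ge j}\otimes Q$ filter $V\otimes Q$. The $j$-th quotient is a direct sum of $\dim V_j$ copies of $Q[j]$.

(4) follows from (3) and \eqref{tensor}.
\end{proof}

\begin{definition}
$B$ is \emph{strong} in $A$, written $B\le A$, if $\Omega(A/B)$ is positive. $\K_c$ is the class of all algebras, finite or not, with $0\le A$ for every finite subalgebra $A$. A finite algebra $M$ is \emph{admissible} if $c=1$ or $M^*=M/M_c$ belongs to $\K_{c-1}$.
\end{definition}

A finite $M$ is in $\K_c$ as soon as $I(M)$ is positive. It is admissible if and only if $\delta_m(J)\ge0$ for all graded left ideals $J\subseteq I$ and all $m<c$. In that case the free modules $U[n]$, $n\ge1$, are strict: we have $\chi(U[n])=t^n$, and Lemma \ref{basic}(2) applies to the proper submodules.

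\section{Positive modules}

\begin{theorem}\label{vanish}
Let $M$ be admissible, and let $Q$ be a module with $\delta(R)\ge0$ for all submodules $R$. Then $h_{i,n}(R)=0$ for all $R\subseteq Q$, $i\ge2$ and $n\le c$. Moreover $Q$ is positive.
\end{theorem}

\begin{proof}
We use induction on $c$; the case $c=1$ is trivial. Apply the induction hypothesis to $M^*$ and $I(M^*)$. For a graded left ideal $J\subseteq I$ it gives $\chi_j(J)=h_{0,j}(J)-h_{1,j}(J)$ for $j<c$. The sequence $j/w_j$ decreases, so \eqref{abel} yields
\begin{equation}\label{ideal}
\sum_{j<n}j\,h_{1,j}(J)\le\sum_{j<n}j\,h_{0,j}(J)\qquad(n\le c).
\end{equation}
By the antipode the same holds for right ideals.

Suppose that the first assertion fails. Let $n\le c$ be least such that $h_{2,n}(R)\ne0$ for some $R\subseteq Q$. Then $\chi_j(R)=h_{0,j}(R)-h_{1,j}(R)$ for all $R\subseteq Q$ and $j<n$. Put $v_j=\max(n-j,0)$ and $v(R)=\sum_jv_j\chi_j(R)$.

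\smallskip
\noindent\emph{Claim.} If $h_{2,n}(R)\ne0$, then some $R'\subseteq R$ generated in degrees $<n$ satisfies $h_{2,n}(R')\neq0$ and $\sum_jv_jh_{0,j}(R')\le\sum_jv_jh_{1,j}(R)$.
\smallskip

Let $\xi\ne0$ be an element of $\Tor_2^U(k,R)_n=\Tor_1^U(I,R)_n$, and let $F_\bullet$ be a minimal free resolution of $R$. Represent $\xi$ by a cycle $\sum u_f\otimes f$ in $I\otimes_UF_1$. Here $f$ runs through the basis elements of degree $<n$, and $\deg u_f=n-\deg f$. Let $J$ be the right ideal generated by the $u_f$. As $J\otimes_UF_0$ embeds into $I\otimes_UF_0$, the sum is already a cycle in $J\otimes_UF_1$. So $\xi$ comes from $\Tor_1^U(J,R)_n$, and
\[\sum_{j<n}j\,h_{0,j}(J)\le\sum_jv_jh_{1,j}(R).\]
Now resolve $J$ and repeat the argument on the other side. We find $R'\subseteq R$, generated in degrees $<n$, such that $\xi$ comes from $\Tor_1^U(J,R')_n$ and
\[\sum_jv_jh_{0,j}(R')\le\sum_{j<n}j\,h_{1,j}(J).\]
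Then $\xi$ also comes from $\Tor_1^U(I,R')_n$, so this space is non-zero. With \eqref{ideal} the claim follows.

\smallskip
Among the submodules generated in degrees $<n$ with $h_{2,n}\ne0$, choose $R$ with $\sum_j v_jh_{0,j}(R)$ least. The claim shows $v(R)\le0$. Let $R^m$ be the submodule generated by the elements of $R$ of degree $\le m$. For $1\le m<n$ write
\[T^m=R^m/R^{m-1}=(U^g/J)[m]\quad\text{with } J\subseteq I\oplus\dots\oplus I.\]
Then $\chi(T^m)\equiv t^m(g-\chi(J))$, and therefore
\[\frac{v(T^m)}{v_m}-\frac{\delta(T^m)}{w_m}=\sum_{j\le c-m}\Bigl(\frac{2j}{w_m}+\min\Bigl(1,\frac j{n-m}\Bigr)\Bigr)\chi_j(J).\]
After division by $w_j$ the coefficients on the right are positive and strictly decreasing. By admissibility $\delta_j(J)\ge0$ for $j<c$. So \eqref{abel} shows that the right side is non-negative, and zero only if $J$ vanishes in degrees $\le c-m$. In that case $h_{2,n}(T^m)=0$. This cannot happen for every $m$, since $h_{2,n}(R)\neq0$. Using $v_n=0$ we get the contradiction
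\[0\ge v(R)>\sum_{m<n}\frac{v_m}{w_m}\delta(T^m)=\sum_{m<n}\Bigl(\frac{v_m}{w_m}-\frac{v_{m+1}}{w_{m+1}}\Bigr)\delta(R^m)\ge0 .\]

Finally let $R\subseteq Q$ and $m\le c$ be arbitrary. For $j>m$ we now have $\chi_j(R^m)=-h_{1,j}(R^m)\le0$. Hence $\delta_m(R)=\delta_m(R^m)\ge\delta(R^m)\ge0$.
\end{proof}

Call a submodule $R$ of $Q$ \emph{critical} if no submodule of $Q$ has a smaller $\delta$. Over an admissible algebra $Q/R$ is then positive, by Theorem \ref{vanish}.

\begin{theorem}\label{critical}
Let $M$ be admissible and $B\subseteq M$.
\begin{enumerate}
\item Every critical submodule of $\Omega(M/B)$ is $UA/UB$ for a subalgebra $A\supseteq B$.
\item If $T$ is a $B$-module, then every critical submodule of $\Ind_B^MT$ is induced from a submodule of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be the critical submodule and $S$ the positive quotient. Every quotient of $R$ has $\delta\le0$. So by Lemma \ref{basic} every homomorphism $R\to V\otimes S$ with $V_0=0$ is zero.

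(1) Write $R=J/UB$ and let $A$ be the subalgebra $J\cap M$. The comultiplication gives a homomorphism $U\to U/J\otimes U/J$. It kills $UB$ and maps $J$ into $S\otimes S$. Hence it kills $J$. Suppose that $u\in J\setminus UA$ is homogeneous of least degree. In lower degrees $U/UA$ and $U/J$ coincide, so the image of $u$ in $U/UA$ is primitive. Then $u\in (M+UA)\cap J=UA$, a contradiction.

(2) Apply $\Ind_B^M$ to the natural map $T\to S$. By \eqref{tensor} we get a homomorphism $\rho\colon\Ind_B^MT\to(U/UB)\otimes S$ with kernel $\Ind_B^M(T\cap R)$. Its composition with the augmentation $U/UB\to k$ is the projection onto $S$. Hence $\rho(R)\subseteq\Omega(M/B)\otimes S$, and so $\rho(R)=0$. Thus $R=\Ind_B^M(T\cap R)$.
\end{proof}

The two theorems together give:

\begin{cor}\label{numerical}
Let $M$ be admissible and $B\subseteq M$. Then $B\le M$ if and only if $\delta(B)\le\delta(A)$ whenever $B\subseteq A\subseteq M$. If $T$ is a positive $B$-module, then $\Ind_B^MT$ is positive.
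\end{cor}

Consequently $\le$ is transitive on $\K_c$.

\section{Submodularity and amalgamation for $\K_c$}

\noindent Let $B$ be a common subalgebra of two algebras $A$ and $C$, possibly infinite. The \emph{free amalgam} $A*_BC$ is their pushout in the category of algebras. The factors embed into it and meet in $B$.

To see this we use a theorem of Cohn \cite{Co}. If two rings are free right modules over a common subring, with bases containing $1$, then they embed into their free product over that subring and meet there in the subring. Apply it to $U(A)$ and $U(C)$ over $U(B)$. Then take the restricted Lie subalgebra generated by $A$ and $C$, and discard the degrees $>c$.

\begin{lemma}\label{free}
\begin{enumerate}
\item If $D=A*_BC$, finite or not, then $\Omega(D/B)=UA/UB\oplus UC/UB$. Hence $\Omega(D/C)\cong\Ind_A^D\Omega(A/B)$.
\item A finite algebra $\gen{AC}$ equals $A*_{A\cap C}C$ if and only if $\chi(\gen{AC}/C)=\chi(A/A\cap C)$.
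\item If $X\subseteq A*_BC$, finite or not, then $X\cap A$ and $X\cap C$ generate their free amalgam over $X\cap B$.
\item If $F$ is the free algebra on generators of degrees $n_1,\dots,n_s$, then $I(F)=\bigoplus_iU[n_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a $D$-module and $e$ a new vector of degree $0$. An $A$-homomorphism $\Omega(A/B)\to V$ is the same as a graded representation of $A$ on $ke\oplus V$ that extends the one on $V$ and satisfies $Be=0$. The endomorphisms of positive degree of $ke\oplus V$ form an algebra. So the universal property of $D$ gives
\[\Hom_D(\Omega(D/B),V)=\Hom_A(\Omega(A/B),V)\oplus\Hom_C(\Omega(C/B),V).\]
This proves (1), and (4) is proved in the same way. Statement (2) follows from (1), because the free amalgam maps onto $\gen{AC}$.

In (3) we may assume, by a direct limit argument, that $X$ is finite and generated by $X\cap A$ and $X\cap C$. By (1) and \eqref{pbw} the left ideals $U(X)(X\cap A)$ and $U(X)(X\cap C)$ meet in $U(X)(X\cap B)$. Now apply (2).
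\end{proof}

\begin{theorem}\label{amal}
Let $A,C\in\K_c$, $B\le A$ and $B\subseteq C$. Then $D=A*_BC$ is in $\K_c$, and $C\le D$. Free algebras are in $\K_c$.
\end{theorem}

\begin{proof}
We have $D^*=A^**_{B^*}C^*$, so $D$ is admissible by induction on $c$. By Corollary \ref{numerical} the modules $\Omega(D/C)=\Ind\Omega(A/B)$ and $UC=\Ind I(C)$ are positive. So is their extension $I(D)$. Likewise a free algebra $F$ is admissible by induction, and then $I(F)$ is strict by Lemma \ref{free}(4).
\end{proof}

From now on all algebras lie in $\K_c$.

\begin{theorem}\label{submod}
Let $C\le D$ and $E\subseteq D$. Then $E\cap C\le E$. The $D$-module $N(E,C)=(UE\cap UC)/U(E\cap C)$ is strict, and
\[\chi(E/E\cap C)=\chi(\gen{EC}/C)+\chi(N(E,C)).\]
Hence $\delta(\gen{EC}/C)\le\delta(E/E\cap C)$, with equality if and only if $\gen{EC}=E*_{E\cap C}C$.
\end{theorem}

\begin{proof}
By \eqref{pbw} the $E$-module $U(E)/U(E)(E\cap C)$ embeds into $U/UC$. Induce to $D$. By \eqref{tensor} we get an embedding
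\[U/U(E\cap C)\longrightarrow (U/UE)\otimes(U/UC),\qquad u\mapsto u(1\otimes1).\]
It maps $UE/U(E\cap C)$ into $(U/UE)\otimes\Omega(D/C)$, and $N(E,C)$ into $\Omega(D/E)\otimes\Omega(D/C)$. By Lemma \ref{basic}(3) the first target is positive and the second is strict. The formula follows from $UE+UC=U\gen{EC}$, and the last assertion from Lemma \ref{free}(2).
\end{proof}

\begin{cor}\label{factor}
Let $D=A*_BC$ with $B\le A$, and let $A\subseteq E\subseteq D$. Put $E_0=A*_B(E\cap C)\subseteq E$. Then $\Omega(E/E_0)$ is strict.
\end{cor}

\begin{proof}
The map $UE/U(E\cap C)\to\Omega(D/C)$ has kernel $N(E,C)$. Since $D=E_0*_{E\cap C}C$, its restriction to $UE_0/U(E\cap C)$ is an isomorphism. So $UE/UE_0\cong N(E,C)$.
\end{proof}

For a finite subalgebra $A$ of an infinite $M$ we write $A\le M$ if $A\le D$ for all finite $D$ between them. Let $X\subseteq M$ be finite. A finite subalgebra containing $X$ with least $\delta$ is strong in $M$. By Theorem \ref{submod} intersections of strong subalgebras are strong. So there is a smallest strong subalgebra $\CSS(X)$ containing $X$, the \emph{self-sufficient closure}. We put
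\[d(X)=\delta(\CSS(X))=\min\{\delta(A):X\subseteq A\},\qquad d(X/Y)=d(XY)-d(Y).\]

\begin{lemma}\label{css}
If $A=\CSS(B)$, then $\Omega(A/B)$ has no non-zero positive quotient.
\end{lemma}

\begin{proof}
By Theorem \ref{critical} a critical submodule comes from a subalgebra $A'$ with $B\subseteq A'\le A$. Then $A'=A$. So no proper submodule is critical, and every non-zero quotient has $\delta<0$.
\end{proof}

\section{Prealgebraic minimal extensions}

\begin{definition}
A proper strong extension $A/B$ is \emph{primitive} if $\delta(E/B)>0$ for all $E$ strictly between $B$ and $A$. It is \emph{prealgebraic minimal}, or just \emph{minimal}, if moreover $\delta(A/B)=0$. A module $Q\neq0$ is \emph{minimal} if $\delta(Q)=0$ and all proper non-zero submodules have $\delta>0$.
\end{definition}

Every strong extension is a tower of primitive ones. By Theorem \ref{critical}(1), a proper strong extension is primitive exactly when all proper non-zero submodules of $\Omega(A/B)$ have $\delta>0$. By Theorem \ref{critical}(2), induction preserves and reflects this property of positive modules.

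For $B\le A$ and $B\subseteq C$ we write $A_C=A*_BC$ and call $A_C/C$ a \emph{base change} of $A/B$. The amalgam is always formed with a copy of $A$ disjoint from $C$ over $B$. By the above, $A_C/C$ is primitive or minimal if and only if $A/B$ is. Here $B$ need not be strong in $C$.

\begin{definition}
Let $P/D$ be minimal.
\begin{enumerate}
\item A \emph{presentation} of $P$ is a minimal extension $A/B$ with $B\subseteq D$, together with an isomorphism $A_D\cong P$ over $D$. Its \emph{size} is $\dim A$.
\item $P$ \emph{descends} to $C\subseteq D$ if it has a presentation $Z'/Z$ with $Z\subseteq Z'\subseteq C$.
\item $\kappa(P/D)$ is the least size of a presentation of $P_{D'}$, where $D'$ ranges over all strong extensions of $D$.
\end{enumerate}
\end{definition}

If $D\subseteq E$ and $D\le D'$, then $E\le D'_E$. Together with transitivity this gives
\begin{equation}\label{kappa}
\kappa(P_E/E)\le\kappa(P/D),\quad\text{with equality if }D\le E .
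\end{equation}

\begin{definition}
Let $A/B$ be minimal and $B\subseteq D$. A \emph{solution} of $A/B$ in $D$ is a homomorphism $\pi\colon A\to D$ over $B$ such that the module $S_\pi=U(D)\otimes_{U(A)}\Omega(A/B)$, formed along $\pi$, is minimal and $\chi(S_\pi)=\chi(A/B)$.
\end{definition}

Every embedding over $B$ is a solution. The condition does not change if $D$ is replaced by a larger algebra, or by a subalgebra containing $\pi(A)$. If $B\subseteq C\subseteq D$, then $\pi$ extends to $A_C$ over $C$, with the same module $S_\pi$. In this way we identify the solutions of $A/B$ and of $A_C/C$ in $D$.

\begin{lemma}\label{three}
Let $\pi$ be a solution of $A/B$ in $D$, let $B\subseteq C\subseteq D$, and put $C'=\gen{C\,\pi(A)}$. Then $C'=C$, or $\pi$ induces an isomorphism $A_C\to C'$, or $\delta(C')<\delta(C)$.
\end{lemma}

\begin{proof}
$UC'/UC$ is a quotient of $S_\pi$. If it is zero, then $C'=C$. If it is all of $S_\pi$, then $\chi(C')=\chi(A_C)$. Otherwise its $\delta$ is negative.
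\end{proof}

\begin{definition}
Let $P/D$ be minimal. A \emph{chain} of length $n$ for $P$ consists of subalgebras $E_0\subseteq\dots\subseteq E_n$ of $D$, a presentation $A/E_0$ of $P$, and solutions $\pi_1,\dots,\pi_n$ such that $\pi_i$ induces an isomorphism $A_{E_{i-1}}\to E_i$.
\end{definition}

In a chain every $E_{i+1}/E_i$ is a presentation of $P$. The value $\delta(E_i)$ is constant, and $\sigma(E_i)$ grows by at least $1$ in each step.

\begin{lemma}\label{chains}
For all $m,n$ there is a number $f(m,n)$ with the following property. Let $A/B$ be a presentation of $P/D$ of size $\le m$, and let $\Sigma$ be a set of more than $f(m,n)$ solutions in $D$. Then there is a chain of length $n$ with $B\subseteq E_0$, with presentation $A_{E_0}$ and with solutions from $\Sigma$, such that $\delta(E_0)\le2cm$ and $\dim E_n\le f(m,n)$.
\end{lemma}

\begin{proof}
By Theorem \ref{vanish}, $\delta(B)\le\sum_j w_jh_{0,j}(I(B))\le2cm$. Start with $B$, and repeatedly adjoin the image of some $\pi\in\Sigma$ that is not yet contained in the algebra obtained. After $i$ steps the dimension of this algebra is bounded in terms of $m$ and $i$, and so is the number of maps from $A$ into it. Hence for large $\Sigma$ we can make $(2cm+1)(n+1)$ steps. At most $2cm$ of them lower $\delta$. By Lemma \ref{three} some $n$ consecutive steps form a chain.
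\end{proof}

\begin{lemma}\label{step}
Let $E'/E$ be minimal, $Z'\subseteq E'$ and $Z=Z'\cap E$. Then $Z\le Z'$. If $Z\ne Z'$ and $\delta(Z)=\delta(Z')$, then $E'=Z'*_ZE$ and $Z'/Z$ is minimal.
\end{lemma}

\begin{proof}
Theorem \ref{submod} gives $Z\le Z'$ and $0\le\delta(\gen{Z'E}/E)\le\delta(Z'/Z)$. Under the extra assumptions equality holds throughout. So $\gen{Z'E}$ is the free amalgam, and it equals $E'$ by minimality.
\end{proof}

\begin{lemma}\label{chainlemma}
Let $C\le D$, and let $E_0,\dots,E_n$ be a chain for $P/D$. Put $Z_i=E_i\cap C$ and $Y_i=\gen{E_iC}$. Assume that
\[\delta(E_0/Z_0)-\delta(Y_n/C)\le r,\qquad n\ge(2r+1)(l+\lambda r+1).\]
Then $P$ descends to $C$, or some of the $Y_i$ form a chain of length $l$ for $P$.
\end{lemma}

\begin{proof}
By Lemma \ref{step} the sequence $\delta(Z_i)$ is non-decreasing. By Lemma \ref{three} the sequence $\delta(Y_i)$ is non-increasing. With $N_i=N(E_i,C)$, Theorem \ref{submod} gives
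\[\delta(Z_i/Z_0)+\bigl(\delta(Y_i)-\delta(Y_n)\bigr)+\delta(N_i)=\delta(E_0/Z_0)-\delta(Y_n/C)\le r .\]
All three summands are non-negative. So $0\le\sigma(N_i)\le\lambda r$, and at most $2r$ steps change $\delta(Z_i)$ or $\delta(Y_i)$. Choose $l+\lambda r$ consecutive steps that change neither.

If $Z_{i+1}\ne Z_i$ in one of them, then $Z_{i+1}/Z_i$ is a presentation of $P$ by Lemma \ref{step}, and $P$ descends to $C$. Otherwise in each of these steps
\[\sigma(N_{i+1})-\sigma(N_i)=\sigma(E_{i+1}/E_i)-\sigma(Y_{i+1}/Y_i).\]
By Lemma \ref{three} there are two cases. Either $Y_{i+1}=Y_i$, and $\sigma(N_i)$ increases. Or $\pi_{i+1}$ induces an isomorphism $A_{Y_i}\to Y_{i+1}$, and $\sigma(N_i)$ does not change. The first case occurs at most $\lambda r$ times. The remaining steps give the chain.
\end{proof}

\section{Bounds for the number of solutions}

\noindent The definition of $\kappa$ allows parameters outside $D$. We first show that they can be avoided when there are many solutions.

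\begin{lemma}\label{bounded}
For every $m$ there is a number $b(m)$ with the following property. If $\kappa(P/D)\le m$ and $P$ has more than $b(m)$ solutions in $D$, then $P$ has a presentation $Z'/Z$ of size $\le b(m)$ with $\kappa(Z'/Z)\le m$.
\end{lemma}

\begin{proof}
Put $r=2cm$, $n=(c+1)(r+1)$ and $b(m)=f(m,n)$. Choose $D\le\tilde D$ such that $\tilde P=P_{\tilde D}$ has a presentation of size $\le m$. Lemma \ref{chains} gives a chain $E_0,\dots,E_n$ for $\tilde P$ in $\tilde D$ whose solutions $\pi_i$ map $P$ into $D$. Its presentation $A/E_0$ satisfies $\kappa(A/E_0)\le m$ and $\delta(E_0)\le r$. We regard $A$ as a subalgebra of $\tilde P$.

Let $P^s$, $\tilde P^s$, $A^s$ be the free amalgams of $s$ copies of $P$, $\tilde P$, $A$ over $D$, $\tilde D$, $E_0$ respectively. They increase with $s$, and
\[\tilde P^s=P^s*_D\tilde D=A^s*_{E_0}\tilde D .\]
In particular $P^s\le\tilde P^s$. For $s\le s'$ the algebra $\tilde P^{s'}$ is the free amalgam of $\tilde P^s$ with $P^{s'}$ over $P^s$, and also with $A^{s'}$ over $A^s$. So the algebras $Z^s=A^s\cap P^s$ satisfy
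\[Z^{s'}\cap\tilde P^s=Z^{s'}\cap A^s=Z^{s'}\cap P^s=Z^s .\]
By Theorem \ref{submod} and Lemma \ref{step}, $Z^s\le A^s$ and $0\le\delta(Z^s)\le\delta(Z^{s+1})\le r$.

\smallskip
\noindent\emph{Claim 1.} $Z^s\ne Z^0$ for large $s$.
\smallskip

Suppose $Z^s=Z^0$. Put $Y=\gen{A^sP^s}$ and $Y_0=P^s*_D(Y\cap\tilde D)$. By Theorem \ref{submod},
\[\chi(A^s/Z^0)=\chi((Y\cap\tilde D)/D)+\chi(Y/Y_0)+\chi(N(A^s,P^s)).\]
The left side has $\delta\le r$ and $\sigma\ge s$. The first term on the right has $\delta\ge0$, and its $\sigma$ is bounded independently of $s$. The other two terms belong to strict modules, by Corollary \ref{factor} and Theorem \ref{submod}. So together they have $\sigma\le\lambda r$. This bounds $s$.

\smallskip
\noindent\emph{Claim 2.} $Z^{s+c+1}\ne Z^s$ for all $s$.
\smallskip

Take $s'>c$ and $z\in Z^{s'}\setminus Z^0$. For $J\subseteq\{2,\dots,s'\}$ let $\varphi_J$ be the endomorphism of $\tilde P^{s'}$ that fixes the copies of $\tilde P$ with index in $J$ and maps every other copy canonically onto the first. It preserves $Z^{s'}$. The linear maps
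\[\psi_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\varphi_{J'}\]
add up to the identity. Now $\tilde P^{s'}$ is spanned by commutators of homogeneous elements of the copies, and by their iterated $p$-th powers. Each of these monomials involves at most $c$ copies, and $\psi_J$ kills it unless it involves all copies in $J$. So $\psi_J=0$ for $|J|>c$.

Hence $\varphi_J(z)\notin Z^0$ for some $J$ with $|J|\le c$. After a permutation of the copies we have an element of $Z^{c+1}$ outside $\tilde D$. Move it to the copies $s+1,\dots,s+c+1$. These generate an algebra that meets $\tilde P^s$ in $\tilde D$, and the claim follows.

\smallskip
By Claim 2 there is $s<n$ with $Z^{s+1}\ne Z^s$ and $\delta(Z^{s+1})=\delta(Z^s)$. Two applications of Lemma \ref{step} give
\[A^{s+1}=Z^{s+1}*_{Z^s}A^s,\qquad P^{s+1}=Z^{s+1}*_{Z^s}P^s .\]
The first equation and \eqref{kappa} show $\kappa(Z^{s+1}/Z^s)=\kappa(A^{s+1}/A^s)\le m$. Also $\dim Z^{s+1}\le\dim E_n\le b(m)$.

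The solutions $\pi_1,\dots,\pi_s$ define a homomorphism $\pi\colon\tilde P^s\to\tilde D$. It maps $P^s$ onto $D$, and $A^s$ isomorphically onto $E_s$. So it embeds $Z^s$ into $D$. The pushout of $P^{s+1}=P*_DP^s$ along $\pi\colon P^s\to D$ is $P$. By the second equation it is also $Z^{s+1}*_{Z^s}D$. Thus $Z^{s+1}/Z^s$ is the required presentation.
\end{proof}

\begin{theorem}\label{descent}
There is a function $\mu_0\ge b$ with the following property. Let $C\le D$, let $P/D$ be minimal with $\kappa(P/D)=m$, and assume that $P$ has more than $\mu_0(m)$ solutions in $D$.
\begin{enumerate}
\item If $\Omega(D/C)$ is strict, then $P$ descends to $C$.
\item If $D=\gen{AC}$ with $\dim A\le m$, then $P$ descends to $C$.
\item If $D=A*_BC$ with $B\le A$ and $B\le C$, then $P$ descends to $A$ or to $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{bounded}, $P$ has a presentation whose size is at most a number $m'$ depending only on $m$. In case (2) we make a base change, increasing $m'$, so that its base contains $A$. Put $r=2cm'$ and $l=(2r+1)(\lambda r+2)$. If $\mu_0(m)$ is large enough, Lemma \ref{chains} gives a chain of length $(2r+1)(l+\lambda r+1)$ with $\delta(E_0)\le r$, and with $A\subseteq E_0$ in case (2).

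Assume that $P$ does not descend to $C$. By Lemma \ref{chainlemma} some of the algebras $\gen{E_iC}$ form a chain $Y_0,\dots,Y_l$. Theorem \ref{submod} gives $\delta(Y_i/C)\le r$.

In case (1) we get $l\le\sigma(Y_l/C)\le\lambda r$, which is false. In case (2) all $Y_i$ equal $D$, which is impossible. In case (3) we have $A\le D$, $\gen{Y_iA}=D$ and $B\le Y_0\cap A$. Hence
\[\delta(Y_0/Y_0\cap A)-\delta(D/A)\le\delta(Y_0/B)-\delta(C/B)\le r .\]
Apply Lemma \ref{chainlemma} to the chain $(Y_i)$ and to $A$. The algebras $\gen{Y_iA}$ contain no chain of length $1$, so $P$ descends to $A$.
\end{proof}

\section{Amalgamation in $\K^\mu$}

\noindent Fix an increasing function $\mu\ge\mu_0$ with positive integer values.

\begin{definition}
A minimal extension $P/D$ is \emph{excessive} if it has more than $\mu(\kappa(P/D))$ solutions in $D$. $\K^\mu$ is the class of all $M\in\K_c$, finite or not, such that no finite subalgebra of $M$ has an excessive extension.
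\end{definition}

$\K^\mu$ is a universal class and contains $0$. By \eqref{kappa} a base change of an excessive extension is excessive. So a finite $D\in\K_c$ outside $\K^\mu$ has an excessive extension itself.

\begin{lemma}\label{embeds}
Let $C\le D$ with $C\in\K^\mu$, and let $P/C$ be minimal. If $P_D$ is excessive, then $P$ embeds into $D$ over $C$.
\end{lemma}

\begin{proof}
We have $\kappa(P/C)=\kappa(P_D/D)$. So some solution of $P/C$ in $D$ does not map into $C$. It is injective by Lemma \ref{three}.
\end{proof}

\begin{cor}\label{strict}
If $C\in\K^\mu$ and $\Omega(D/C)$ is strict, then $D\in\K^\mu$. In particular $C*_0F\in\K^\mu$ for every free algebra $F$.
\end{cor}

\begin{proof}
An excessive extension of $D$ would descend to $C$ by Theorem \ref{descent}(1). Lemma \ref{embeds} would then give a non-zero submodule of $\Omega(D/C)$ with $\delta=0$.
\end{proof}

\begin{lemma}\label{primitive}
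Let $A,C\in\K^\mu$ be primitive extensions of $B$. If $D=A*_BC$ is not in $\K^\mu$, then both are minimal and $A\cong C$ over $B$.
\end{lemma}

\begin{proof}
Let $P/D$ be excessive. By Theorem \ref{descent}(3) and symmetry we may assume that it has a presentation $Z'/Z$ with $Z'\subseteq C$. The inclusion of $Z'$ gives a solution of $Z'_C/C$ in $C$. By Lemma \ref{embeds}, $Z'_C$ embeds into $D$ over $C$. As $D/C$ is primitive, $Z'_C\cong D=A_C$ over $C$. So $A/B$ is minimal, it is a presentation of $P$, and it has a solution $\pi$ in $C$.

By Lemma \ref{three}, either $\pi$ is injective or $\pi(A)=B$. In the first case $\pi(A)=C$, since $C/B$ is primitive. In the second case apply Lemma \ref{embeds} to the minimal extension $A_A/A$, whose base change to $D$ is $P$. As $D/A$ is primitive, we get $A_A\cong D=C_A$ over $A$. The pushouts of the two sides along the retraction $\pi\colon A\to B$ are $A$ and $C$. Hence $A\cong C$ over $B$.
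\end{proof}

\begin{theorem}\label{amalmu}
Let $A,C\in\K^\mu$, let $A/B$ be primitive, and let $B\le C$. Then $A_C\in\K^\mu$, or $A/B$ is minimal and has a strong embedding into $C$ over $B$. Consequently the finite algebras in $\K^\mu$ have the amalgamation property for strong embeddings.
\end{theorem}

\begin{proof}
Let $B=C_0\le\dots\le C_s=C$ be a tower of primitive extensions. If $A_C\notin\K^\mu$, take the least $i$ with $A_{C_{i+1}}\notin\K^\mu$. Apply Lemma \ref{primitive} to $A_{C_i}$ and $C_{i+1}$ over $C_i$. The resulting embedding of $A$ is strong because $\delta(A/B)=0$. For the last assertion split a strong extension of $B$ into primitive steps.
\end{proof}

The next lemma will make richness elementary.

\begin{lemma}\label{witness}
For every minimal $A/B$ there is a number $\nu$ with the following property. If $B\subseteq C\in\K^\mu$ and $A_C\notin\K^\mu$, then $A_{C'}\notin\K^\mu$ for some $C'$ with $B\subseteq C'\subseteq C$ and $\dim C'\le\nu$.
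\end{lemma}

\begin{proof}
Let $D=A_C$, let $P/D$ be excessive, and put $m=\kappa(P/D)$. Suppose $m>\dim A$. Then $P$ descends to $C$ by Theorem \ref{descent}(2). As in the proof of Lemma \ref{primitive}, $A/B$ is then a presentation of $P$. This contradicts $m>\dim A$. So $m\le\dim A$.

Take a presentation $Z'/Z$ of $P$ as in Lemma \ref{bounded}. Let $E\subseteq D$ be generated by $A$ and the images of $\mu(m)+1$ solutions of $Z'/Z$. Its dimension is bounded in terms of $\dim A$. Since $\kappa(Z'_E/E)\le m$, we have $E\notin\K^\mu$. Put $C'=E\cap C$. By Corollary \ref{factor} the module $\Omega(E/A_{C'})$ is strict. So $A_{C'}\notin\K^\mu$ by Corollary \ref{strict}.
\end{proof}

\section{A Lie algebra of finite Morley rank}

\noindent Call $M\in\K^\mu$ \emph{rich} if for all finite $B\le M$ and all finite $A\in\K^\mu$ with $B\le A$ there is a strong embedding of $A$ into $M$ over $B$. By Theorem \ref{amalmu} and the usual Fra\"{\i}ss\'e argument there is a countable rich algebra $\M$. Let $T_c^\mu$ be its theory. By back and forth, isomorphisms between finite strong subalgebras of rich algebras are elementary.

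For finite $B$ let $B(n)$ be the free product of $B$ with the free algebra on one generator of degree $n$.

\begin{lemma}\label{point}
Let $B\le M\in\K^\mu$ with $B$ finite, and let $x\in M_n$. Then $d(x/B)\le w_n$. Equality holds if and only if $\gen{Bx}\le M$ and $\gen{Bx}$ is $B(n)$ with generator $x$. If $d(x/B)=0$, then $x$ is algebraic over $B$.
\end{lemma}

\begin{proof}
$\Omega(\gen{Bx}/B)$ is a quotient of the strict module $U[n]$. If it is a proper quotient, then its $\delta$ is less than $w_n$. Otherwise $\chi(\gen{Bx})=\chi(B(n))$, so $\gen{Bx}=B(n)$. This gives the first two assertions. If $d(x/B)=0$, then $\CSS(Bx)$ is a tower of minimal extensions of $B$. Each step has only finitely many embeddings into $M$ over a given embedding of its base.
\end{proof}

\begin{lemma}\label{generated}
A rich algebra $M$ is generated by $M_1$ as a Lie algebra.
\end{lemma}

\begin{proof}
Let $2\le n\le c$, and let $F$ be free on $s$ generators of degree $1$. For $X\subseteq F$ we have $\Tor_1^U(k,UX)=\Tor_1^U(I(F),U/UX)$, which vanishes in degrees $\le c$ by Lemma \ref{free}(4). So $X$ has the same $\chi$ as the free algebra on a minimal homogeneous generating set of $X$. Hence $X$ is free.

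The subalgebras generated by fewer than $w_n$ homogeneous elements of degree $<n$ cover only $|k|^{O(s^{n-1})}$ elements. The commutators of length $n$ in the generators span a space of dimension at least $\binom sn$. For large $s$ choose $x$ in this space and outside all those subalgebras. Then $\delta(X)\ge w_n=\delta(\gen x)$ whenever $x\in X$. So $\gen x\le F$.

Now let $y\in M_n$ and $B=\CSS(y)$. By Corollary \ref{strict} there is a strong copy of $B(n)$ in $M$, with generator $z$ say. Then $z+y$ is another free generator over $B$. By Theorem \ref{amal} both $\gen z$ and $\gen{z+y}$ are strong in $M$. Richness gives embeddings of $F$ that send $x$ to $z$ and to $z+y$. So $y$ is a linear combination of commutators of elements of $M_1$.
\end{proof}

\begin{theorem}\label{saturated}
Every $\aleph_1$-saturated model $M$ of $T_c^\mu$ is rich.
\end{theorem}

\begin{proof}
Clearly $M\in\K^\mu$. Let $A/B$ be minimal with $B\subseteq\M$. Suppose that $A_C\in\K^\mu$ for all finite $C$ between $B$ and $\M$. Then richness gives infinitely many embeddings of $A$ into $\M$ over $B$, which is impossible. So by Lemma \ref{witness} every copy of $B$ in $\M$ lies in some $C$ with $\dim C\le\nu$ and $A_C\notin\K^\mu$. This is a first-order statement, so it holds in $M$.

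Now let $B\le M$ and $B\le A\in\K^\mu$. If $A/B$ is minimal, the statement above and Theorem \ref{amalmu} embed $A$ into $M$ over $B$. The image is strong because $\delta(A/B)=0$. If $A=B(1)$, choose $x\in M_1$ not algebraic over $B$ and use Lemma \ref{point}.

In general, embed $A$ strongly into $\M$. By Lemma \ref{generated}, $A\subseteq\gen{x_1,\dots,x_s}$ with $x_i\in\M_1$. By Lemma \ref{point} the algebra $A'=\CSS(x_1,\dots,x_s)$ is reached from $B$ by a tower of extensions of the two kinds just treated. So $A'$ embeds strongly into $M$ over $B$, and $A\le A'$.
\end{proof}

Let $\C$ be a monster model of $T_c^\mu$. For finite $X$ the algebra $\CSS(X)$ is finite and invariant over $X$, so it lies in $\acl(X)$.

\begin{theorem}\label{lie}
$\C_1$ is strongly minimal and generates $\C$ as a Lie algebra. Hence $T_c^\mu$ is almost strongly minimal and uncountably categorical. For finite $a,B$ we have $\MR(a/B)=d(a/B)$. The component $\C_n$ has Morley rank $2n-1$ and Morley degree $1$, so $\C$ has Morley rank $c^2$. Moreover $\C$ contains the free algebra on countably many generators of degree $1$.
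\end{theorem}

\begin{proof}
By Lemma \ref{point} there is exactly one non-algebraic type in $\C_1$ over each finite strong subalgebra. So $\C_1$ is strongly minimal, and it generates $\C$ by Lemma \ref{generated}. The functions $\MR$ and $d$ are additive and agree on elements of $\C_1$, hence on tuples from $\C_1$. Any $a$ lies in $\gen{\bar x}$ for such a tuple $\bar x$, and then
\[\MR(a/B)=\MR(\bar x/B)-\MR(\bar x/aB)=d(a/B).\]
The remaining assertions follow from Lemma \ref{point}, Corollary \ref{strict} and richness.
\end{proof}

\section{Non-forking}

\noindent In this section algebras are subalgebras of $\C$ and may be infinite. Such an algebra is called \emph{strong} if it contains $\CSS(X)$ for each of its finite subsets $X$. Isomorphisms between strong subalgebras are elementary.

\begin{lemma}\label{forking}
Let $A,C$ be algebraically closed and $B=A\cap C$. Then $A\ind_BC$ if and only if $\gen{AC}$ is strong and equal to $A*_BC$.
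\end{lemma}

\begin{proof}
Assume $A\ind_BC$. Given finite $\bar a\subseteq A$ and $\bar e\subseteq C$, choose a finite $\bar b\subseteq B$ with $\bar a\ind_{\bar b}B$. Then $A_0=\CSS(\bar a\bar b)$ and $C_0=\CSS(\bar e\bar b)$ are independent over $B_0=A_0\cap C_0$. So $d(A_0C_0)=\delta(A_0)+\delta(C_0)-\delta(B_0)$. By Theorem \ref{submod}, $\gen{A_0C_0}$ is strong and equals $A_0*_{B_0}C_0$. Now pass to the direct limit.

For the converse take a conjugate $A'$ of $A$ over $B$ with $A'\ind_BC$. By the first part the map $A\to A'$ extends over $C$ to an isomorphism of strong subalgebras $\gen{AC}\to\gen{A'C}$. It is elementary.
\end{proof}

Call an arbitrary module \emph{positive} if all its finite submodules over finite subalgebras are positive. By Lemma \ref{basic}(4) this extends the old notion. It is preserved by submodules, extensions and tensor products as in Lemma \ref{basic}. It is also preserved by induction. Indeed $\Ind_B^YT$ is the directed union of the modules $\Ind_{F\cap B}^FT'$, with $F\subseteq Y$ and $T'\subseteq T$ finite, and Corollary \ref{numerical} applies to these.

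Fix a small model $M\prec\C$, and call an algebraically closed subalgebra \emph{closed} if it contains $M$. Let $H=\acl^{eq}(H)$ contain $M$. A non-empty $H$-definable subset of a power of $\C_1$ has a point in $H$: by strong minimality we can choose the coordinates one at a time. As $\C_1$ generates $\C$, the same holds for subsets of powers of $\C$. So $H\cap\C$ is a model and $H=\dcl^{eq}(H\cap\C)$. Over $M$ we may therefore ignore imaginaries.

\begin{lemma}\label{pure}
If $X$ and $B$ are closed, then $\C/(X+B)$ is a positive module for the adjoint action of $X\cap B$.
\end{lemma}

\begin{proof}
Let $F\subseteq X\cap B$ be finite and let $R$ be a finite $F$-submodule. Lift homogeneous generators of $R$ to a tuple $\bar m$ in $\C$. The defining relations of $R$ give an $F$-definable linear map $\Phi$ between products of components of $\C$. We have $\Phi(\bar m)=\bar x+\bar b$ with $\bar x$ in $X$ and $\bar b$ in $B$.

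The coset $\bar x+\im\Phi=-\bar b+\im\Phi$ is definable over $\acl^{eq}(X)\cap\acl^{eq}(B)$. So it contains a tuple $\bar z$ from $X\cap B$. Since $X$ and $B$ are models, $\bar x-\bar z=\Phi(\bar m')$ and $\bar b+\bar z=\Phi(\bar m'')$ with $\bar m'$ in $X$ and $\bar m''$ in $B$. Then $\Phi(\bar m-\bar m'-\bar m'')=0$. So the inclusion of $R$ lifts to an $F$-homomorphism $R\to\C$.

Let $F'=\CSS(F)\subseteq X\cap B$, and let $E$ be generated by $F'$ and the image of this lift. As an $F$-module $R$ embeds into $E/F'$, and so into the positive module $\Omega(E/F')$.
\end{proof}

\begin{lemma}\label{intersect}
Let $A,C,X$ be closed, $B=A\cap C$ and $A\ind_BC$. Then $X\cap A$ and $X\cap C$ are independent over $X\cap B$.
\end{lemma}

\begin{proof}
Write $A',B',C'$ for the intersections of $A,B,C$ with $X$. By Lemma \ref{forking} the algebra $D=\gen{AC}=A*_BC$ is strong, and hence so is $Y=X\cap D$. By Lemma \ref{free}(3), $D'=\gen{A'C'}$ equals $A'*_{B'}C'$. It remains to show that $D'$ is strong. Put $U=U(D)$ and consider the $Y$-module
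\[V=U/(UB+U(Y)).\]

We first show that $V$ is positive. The $B'$-module $W=D/(Y+B)$ embeds into $\C/(X+B)$, so it is positive. Let $S^j$ be the $j$-th symmetric power of $W$ modulo multiples of $p$-th powers. For $j\ge1$ differentiation embeds $S^j$ into $S^{j-1}\otimes W$, so $S^j$ is positive.

Let $V^j\subseteq V$ be the $Y$-submodule generated by the products of at most $j$ elements of $D$. Then $V^0=0$ and $V^c=V$. Modulo $V^{j-1}$ a product of $j$ elements is symmetric in its factors. It vanishes if one factor lies in $Y$ or in $B$, or if $p$ factors are equal. This gives a surjection $\Ind_{B'}^YS^j\to V^j/V^{j-1}$. It is bijective by PBW, applied to a basis of $D$ that lists first a complement of $B'$ in $Y$, then a complement of $Y+B$, and then $B$. Hence $V$ is positive.

Next we embed $\Omega(Y/D')$ into $V$. Let $e$ be the projection of $\Omega(D/B)=UA/UB\oplus UC/UB$ onto the first summand. Send $u\in I(Y)$ to the class of $e(u)$ in $V$. This map is $Y$-linear and kills $A'$ and $C'$. If $u$ lies in its kernel, then $e(u)$ is represented by some $u'\in I(Y)$, with $u'\in UA$ and $u-u'\in UC$. By \eqref{pbw}, $u\in U(Y)A'+U(Y)C'$. So the kernel is $U(Y)D'$, and $\Omega(Y/D')$ is positive.

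Finally let $F\subseteq D'$ be finite. Then $E=\CSS(F)$ lies in $Y$. By Lemma \ref{css} the natural map $\Omega(E/F)\to\Omega(Y/D')$ is zero. Thus $E\subseteq Y\cap U(Y)D'=D'$.
\end{proof}

\begin{theorem}\label{cm}
$T_c^\mu$ is CM-trivial.
\end{theorem}

\begin{proof}
Work in $\C^{eq}$. Let $A\subseteq B$ be algebraically closed with $\acl(aA)\cap B=A$. We have to show that $\Cb(a/A)\subseteq\acl(\Cb(a/B))$. Choose the model $M$ independent from $aB$, and put
\[X=\acl(aAM),\qquad C=\acl(BM),\qquad E=\acl(\Cb(a/B)M).\]
Adding independent parameters preserves intersections of algebraic closures \cite[Fact 2.4]{Pi}, so $X\cap C=\acl(AM)$. We have $\acl(aE)\ind_EC$. Lemma \ref{intersect} gives $a\ind_{X\cap E}X\cap C$. Hence $\Cb(a/A)=\Cb(a/X\cap C)\subseteq E$. Both canonical bases lie in $B$, which is independent from $M$. So $M$ can be dropped.
\end{proof}

\section{New uncountably categorical groups}

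\noindent Let $k=\mathbb F_p$ and $c\ge2$. We use the following known results.
\begin{enumerate}
\item[(F1)] A countable $\omega$-stable theory is uncountably categorical if, over finitely many parameters, it has a strongly minimal set, possibly imaginary, that grows in every proper elementary extension (Baldwin--Lachlan, see \cite{BL,TZ}).
\item[(F2)] A reduct of a CM-trivial theory of finite Lascar rank is CM-trivial \cite{Nu}.
\item[(F3)] A CM-trivial theory interprets no infinite field \cite{Pi}.
\item[(F4)] A one-based stable group is abelian-by-finite \cite{HP}.
\end{enumerate}

\begin{lemma}\label{groups}
Let $G$ be a non-abelian nilpotent group that is $\emptyset$-definable in $\C$. Assume that its domain is a finite product of components in which every $\C_n$ occurs. Assume further that in the pure group, with parameters, $G/G'$ is in definable bijection with a power of a strongly minimal set. Then the pure group $G$ is connected, uncountably categorical, CM-trivial and not one-based, and it interprets no infinite field.
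\end{lemma}

\begin{proof}
With the structure induced by $\C$, the group has finite Morley rank and degree $1$, and it is bi-interpretable with $\C$. So the pure group is connected of finite Morley rank, and it is CM-trivial by Theorem \ref{cm} and (F2). Then (F3) and (F4) apply. The lower central series is definable by Zil'ber's indecomposability theorem. Suppose that the strongly minimal set does not grow in an elementary extension $G_1\preceq G_2$. Then $G_2=G_1G_2'$, and nilpotency gives $G_1=G_2$. Now use (F1).
\end{proof}

\begin{theorem}\label{large}
Let $p>c$. There is a group of exponent $p$, class $c$ and Morley rank $c^2$ with all the properties in the conclusion of Lemma \ref{groups}. It contains the free group of countable rank of the variety of groups of class $\le c$ and exponent $p$.
\end{theorem}

\begin{proof}
We use the Lazard correspondence \cite[Chapter 10]{Kh}. For $p>c$ the Baker--Campbell--Hausdorff formula turns Lie algebras over $\mathbb F_p$ of class $\le c$ into groups of exponent $p$ and of the same class. This is an equivalence of varieties, and the Lie operations are given by group words. Let $G$ be the group obtained from $\C$. By Theorem \ref{lie} it contains the stated free group, so its class is $c$.

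Since $\C_1$ generates $\C$, the lower central series of $G$ consists of the ideals $\C_n\oplus\dots\oplus\C_c$. So the pure group interprets the graded algebra $\C$, with the lower central factors as components. These factors therefore have the same Morley ranks $2n-1$ in $G$ as in $\C$, and $G/G'$ is strongly minimal. Hence $G$ has rank $c^2$, and Lemma \ref{groups} applies.
\end{proof}

For $p\le c$ the Baker--Campbell--Hausdorff formula is not available. We replace it by the device of infinitesimals of square zero, known from higher tangent groups \cite{Be}.

\begin{theorem}\label{all}
Let $p$ be any prime, and let $q$ be the least power of $p$ with $q>c$. There is a group of class $c$ and of exponent dividing $q$ with all the properties in the conclusion of Lemma \ref{groups}.
\end{theorem}

\begin{proof}
Let $\Lambda=\mathbb F_p[\epsilon_1,\dots,\epsilon_c]/(\epsilon_1^2,\dots,\epsilon_c^2)$. For non-empty $S\subseteq\{1,\dots,c\}$ and $x\in\C_{|S|}$ put $e_S(x)=1+x\prod_{i\in S}\epsilon_i$. Let $G$ be the group of units of $U(\C)\otimes\Lambda$ generated by these elements. Every element of $G$ is $1+u$ with $u^{c+1}=0$, so the exponent divides $q$. We have
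\[e_S(x)e_S(y)=e_S(x+y),\qquad
[e_S(x),e_T(y)]=\begin{cases}e_{S\cup T}([x,y])&\text{if }S\cap T=\emptyset,\\ 1&\text{otherwise.}\end{cases}\]
Order the sets $S$ by increasing size. By collection every element of $G$ is an ordered product $\prod_Se_S(x_S)$, and multiplication is given by Lie polynomials in the $x_S$. Comparing coefficients by induction on $|S|$ shows that the $x_S$ are unique. So $G$ is $\emptyset$-definable on $\prod_S\C_{|S|}$.

Since $\C_1$ generates $\C$, the group $\gamma_n(G)$ consists of the elements with $x_S=0$ for $|S|<n$. So $G$ has class $c$, and $G/G'=\bigoplus_i\C_1\epsilon_i$. The commutator induces a bilinear map $\beta$ on $G/G'$ with values in $G'/\gamma_3(G)$. It is definable in the pure group, and $\beta(x\epsilon_i,y\epsilon_j)=[x,y]\epsilon_i\epsilon_j$.

Two linearly independent elements of $\C_1$ do not commute, for otherwise they would generate an algebra with $\delta_2\le2-3<0$. Fix linearly independent $a,b\in\C_1$. No non-zero element of $\C_1$ commutes with both. So $\C_1\epsilon_i$ is the annihilator of $a\epsilon_i$ and $b\epsilon_i$ under $\beta$. It is therefore definable in the pure group with parameters, and it is strongly minimal. For $i\ne j$ the equations
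\[\beta(x\epsilon_i,a\epsilon_j)=\beta(y\epsilon_j,a\epsilon_i),\qquad\beta(x\epsilon_i,b\epsilon_j)=\beta(y\epsilon_j,b\epsilon_i)\]
hold exactly when $x=y$. They define a bijection between $\C_1\epsilon_i$ and $\C_1\epsilon_j$. So Lemma \ref{groups} applies.
\end{proof}

Theorems \ref{large} and \ref{all} prove the Main Theorem.

\begin{cor}
No non-trivial group law holds in all connected CM-trivial groups of finite Morley rank. In particular their derived length is unbounded.
\end{cor}

\begin{proof}
A non-trivial word has a non-zero image in some lower central factor of the free group. This factor is a homogeneous component of the free Lie ring, and the image stays non-zero modulo all large primes. So the word is not a law in the group of Theorem \ref{large} for suitable $c$ and $p$.
\end{proof}

A connected nilpotent group of class $c$ and finite Morley rank has rank at least $c$, since its lower central factors are infinite. To reach this bound by the present method one would need the constant weights $w_n=1$ of \cite{Bau19}. For these Lemma \ref{basic}(2) fails, and our collapse depends on that lemma. Whether counterexamples of class $c$ and Morley rank $c$ exist for $c\ge4$ is left open.

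\end{document}
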